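# One contraction suffices: short proofs for the MMD gradient flow with energy kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenzweig, Slepčev and Wang proved that the Wasserstein gradient flow of the maximum mean discrepancy with kernel $-|z|^q$ is globally well posed in subcritical $L^p$ spaces. We prove this theorem, with all its endpoint cases, by one application of Banach's fixed point theorem to the unregularized equation on an arbitrary time interval. We also shorten the proofs of the other three theorems stated in their introduction.

## 1. The main theorem

Let $0<q<2$, $K(z)=-|z|^q$ on $\mathbb R^d$, and
$$F(z)=-\nabla K(z)=q|z|^{q-2}z,\qquad F(0)=0.$$
Given a target probability measure $\mu$, the flow is
$$\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad v_t=v[\rho_t],\qquad v[\sigma]:=F*(\sigma-\mu).\tag{1}$$
We write $\mathcal P_r$ for the probability measures with finite $r$-th moment, and give $\mathcal P_1$ the Wasserstein metric $W_1$. The conjugate exponent of $p$ is $p'$. Call $(d,q,p)$ *admissible* if either

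- $d+q>2$ and $p_c:=d/(d+q-2)<p\le\infty$, or
- $d=q=1$ and $p=\infty$.

**Theorem 1.** *Let $(d,q,p)$ be admissible, $r\ge1$, and $\rho_0,\mu\in\mathcal P_r\cap L^p$. For every $T>0$, equation (1) has exactly one weak solution with initial datum $\rho_0$ in $C([0,T];\mathcal P_1)\cap L^\infty(0,T;L^p)$. Moreover:*

*(a) The field $v$ is bounded and continuous on $[0,T]\times\mathbb R^d$ and uniformly Lipschitz in $x$. The $r$-th moment of $\rho_t$ is bounded on $[0,T]$.*

*(b) $\|\rho_t\|_p\le e^{At/p'}\|\rho_0\|_p$, where $A:=\|(-\Delta K)*\mu\|_\infty<\infty$.*

*(c) $\rho\in C([0,T];L^s)$ for every finite $s\in[1,p]$. If $p<\infty$, then $\rho\in C^1([0,T];W^{-1,p})$. If $p=\infty$, then $\rho$ is weak-star continuous in $L^\infty$.*

By uniqueness, these solutions fit together into a global one. This is [RSW, Theorem 1.2] in full, with a uniqueness class that contains theirs.

**Previous proofs.** The proof in [RSW] adapts Bertozzi–Laurent–Rosado [BLR]. It mollifies the kernel and the data, solves the mollified equation locally, continues the solution, derives uniform estimates and extracts a limit by compactness. The limiting velocity is identified separately for $q\le1$ and $q>1$. Uniqueness and the case $p=\infty$ each need a further argument. The case $d=q=1$ is imported from Chodron de Courcel–Rosenzweig [CR].

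Regularization and compactness are also used by Fornasier–Huang–Sun [FHS], for bounded densities and $q\ge1$, and by Desai–Liu–Roplekar–Rosenzweig [DLRR], for a variant with jumps. On the torus, Chizat, Colombo, Colombo and Fernández-Real [CCCF] prove local well-posedness in critical spaces, with a continuation criterion.

**What is new.** The earlier proofs estimate *solutions*. They use the sign of $\Delta K$ for the $L^p$ bound, and an averaged Lipschitz bound on $F$ for uniqueness (see also [CCH]). We observe that both estimates apply to *arbitrary trial curves*. The first gives Dobrushin's iteration [D] an invariant set on any time interval, and the second makes it a contraction there.

Existence and uniqueness therefore come together, without approximate equations, compactness or continuation. One splitting of $F$ covers all admissible exponents, so $p=\infty$ and $d=q=1$ need no separate theory. The only PDE input is linear transport by a Lipschitz field.

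Section 2 is the complete proof of Theorem 1. Sections 3–5 treat the other three theorems. No result of [RSW] is used.

## 2. Proof of Theorem 1

We first recall the linear theory. Let $b$ be bounded and continuous on $[0,T]\times\mathbb R^d$ and uniformly Lipschitz in $x$, with flow $X_t$. Then $\rho_t=(X_t)_\#\rho_0$ is the only narrowly continuous curve of probability measures that starts at $\rho_0$ and solves $\partial_t\rho+\operatorname{div}(\rho b)=0$ [AGS, §8.1]. Clearly
$$|X_t-X_{t'}|\le\|b\|_\infty|t-t'|.\tag{2}$$
The map $X_t$ is bi-Lipschitz. Its Jacobian is $J_t=\exp\int_0^t(\operatorname{div}b_\tau)\circ X_\tau\,d\tau$ a.e., and $\rho_t\circ X_t=\rho_0/J_t$. Hence
$$\operatorname{div}b\ge-a\quad\Longrightarrow\quad\|\rho_t\|_s\le e^{at/s'}\|\rho_0\|_s\qquad(1<s\le\infty).\tag{3}$$

### Step 1: the kernel

Take $\chi\in C_c^\infty$ equal to $1$ near $0$, and put $G=\chi F$ and $H=F-G$. Then, for some $c<\infty$,
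$$G\in L^{p'},\qquad\|G(\cdot+h)-G\|_{p'}\le c|h|,\qquad\operatorname{Lip}H\le c,\qquad\operatorname{div}F\ge0.\tag{4}$$
Indeed, $|\nabla F(z)|\le q|z|^{q-2}$ in operator norm, so $H$ is Lipschitz.

If $d+q>2$, admissibility says that $(2-q)p'<d$. The origin contributes nothing to the distributional gradient, because $\int_{|z|=\varepsilon}|F|=O(\varepsilon^{d+q-2})$. Thus $G\in W^{1,p'}$ and $\operatorname{div}F=q(d+q-2)|z|^{q-2}$. If $d=q=1$, then $F=\operatorname{sgn}$, $F'=2\delta_0$, $G\in BV$ and $p'=1$. This proves (4).

Let $\sigma\in\mathcal P_1\cap L^p$. By (4) and Hölder's inequality, $F*\sigma$ converges absolutely everywhere, and
$$\int|F(x-z)-F(y-z)|\,d\sigma(z)\le c\,(1+\|\sigma\|_p)\,|x-y|.\tag{5}$$
So $F*\sigma$ is Lipschitz, with divergence $(-\Delta K)*\sigma\ge0$. Taking $\sigma=\mu$ shows that $A<\infty$. It follows that
$$\operatorname{div}v[\sigma]\ge-A\qquad\text{for every }\sigma\in\mathcal P_1\cap L^p.\tag{6}$$
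The point is that this bound does not depend on $\sigma$.

### Step 2: an invariant set

Fix any $M\ge\max\{\|\mu\|_p,\,e^{AT}\|\rho_0\|_p\}$, and set
$$L=c(1+M),\qquad S=\{\sigma\in\mathcal P_1:\|\sigma\|_p\le M\},\qquad\mathcal X=C([0,T];(S,W_1)).$$
Suppose $\sigma_n\in S$ and $\sigma_n\to\sigma$ in $W_1$. Since $C_c$ is dense in $L^{p'}$, we have $\sigma\in S$ and $\sigma_n\to\sigma$ weak-star in $L^p=(L^{p'})^*$. In particular, $S$ and $\mathcal X$ are complete.

Let $\sigma\in\mathcal X$. The field
$$v[\sigma_t]=G*(\sigma_t-\mu)+H*(\sigma_t-\mu)$$
is $2L$-Lipschitz by (5), and it is bounded by $2M\|G\|_{p'}+c\,W_1(\sigma_t,\mu)$. At each $x$ it is continuous in $t$: the first term by weak-star continuity, the second by $W_1$-continuity. Let $X^\sigma$ be its flow, and define
$$\Phi(\sigma)_t=(X_t^\sigma)_\#\rho_0.$$
By (2), (3) and (6), $\Phi$ maps $\mathcal X$ into itself. By the linear theory, its fixed points are exactly the weak solutions of (1) in $\mathcal X$ with datum $\rho_0$.

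### Step 3: contraction

For $\sigma,\tilde\sigma\in\mathcal X$, put
$$w(t)=W_1(\sigma_t,\tilde\sigma_t),\qquad D(t)=\int|X_t^\sigma-X_t^{\tilde\sigma}|\,d\rho_0.$$
Then $D$ is bounded, and $W_1(\Phi(\sigma)_t,\Phi(\tilde\sigma)_t)\le D(t)$.

Let $\pi$ be an optimal coupling of $\sigma_t$ and $\tilde\sigma_t$. The measure $\eta=\Phi(\tilde\sigma)_t$ lies in $S$, and $F$ is odd, so (5) gives
$$\int|v[\sigma_t]-v[\tilde\sigma_t]|\,d\eta\le\iint|F(z-x)-F(z-y)|\,d\eta(z)\,d\pi(x,y)\le Lw(t).$$
The flow equations give
$$|\dot X_t^\sigma-\dot X_t^{\tilde\sigma}|\le2L|X_t^\sigma-X_t^{\tilde\sigma}|+|v[\sigma_t]-v[\tilde\sigma_t]|\circ X_t^{\tilde\sigma}.$$
Integrating against $\rho_0$ and in time, we obtain
$$D(t)\le\int_0^t\big(2LD(\tau)+Lw(\tau)\big)\,d\tau.$$
In the norm $\|f\|_*=\sup_{t\le T}e^{-4Lt}|f(t)|$, this yields $\|D\|_*\le\frac12\|D\|_*+\frac14\|w\|_*$, that is, $\|D\|_*\le\frac12\|w\|_*$.

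So $\Phi$ is a contraction for the weighted metric, and it has a unique fixed point $\rho$. Any two solutions in the class of Theorem 1 lie in $\mathcal X$ once $M$ is large. This proves existence and uniqueness.

### Step 4: the listed properties

Part (a) follows from Step 2 and (2). Part (b) follows from (3) and (6). Weak-star continuity was shown in Step 2.

Let $s\in(1,p]$ be finite. Since $|\operatorname{div}v|\le2dL$, applying (3) forward and backward in time gives
$$\|\rho_t\|_s\le e^{2dL|t-t'|}\|\rho_{t'}\|_s.$$
Thus $t\mapsto\rho_t$ has continuous $L^s$ norm, and it is weakly continuous in $L^s$. By uniform convexity it is strongly continuous.

In particular, $\rho_t\to\rho_{t'}$ in measure as $t\to t'$. Hence $\|\rho_t-\rho_{t'}\|_1=2\int(\rho_{t'}-\rho_t)^+\to0$ by dominated convergence.

Finally, if $p<\infty$, then (a) and dominated convergence give $\rho v\in C([0,T];L^p)$. So $\partial_t\rho=-\operatorname{div}(\rho v)\in C([0,T];W^{-1,p})$. ∎

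## 3. Particles

For a signed measure $\nu$ with zero mass and finite $q$-th moment, set
$$Q(\nu)=-\frac12\iint|x-y|^q\,d\nu\,d\nu=c_{d,q}\int|\hat\nu(\xi)|^2|\xi|^{-d-q}\,d\xi.\tag{7}$$
The equality holds because, by scaling, $\int(1-\cos\xi\cdot z)|\xi|^{-d-q}d\xi$ is a positive multiple of $|z|^q$. The squared maximum mean discrepancy is $Q(\rho-\mu)$.

Let $\mathcal D_N$ be the set of configurations $\mathbf x=(x_1,\dots,x_N)$ of $N\ge2$ distinct points. Put $\rho^N=\frac1N\sum_i\delta_{x_i}$, $\mathcal E_N(\mathbf x)=Q(\rho^N-\mu)$ and $g=F*\mu$. The particle system is
$$\dot x_i=\frac1N\sum_kF(x_i-x_k)-g(x_i)=-N\nabla_{x_i}\mathcal E_N.\tag{8}$$

**Theorem 2** ([RSW, Theorem 1.5]). *Let $(d,q,p)$ be admissible, or let $d=1$, $q<1$ and $1/q<p\le\infty$. Let $\mu\in\mathcal P_{\max\{1,q\}}\cap L^p$. Then (8) has a $C^1$ solution from each point of $\mathcal D_N$, unique in the admissible case. Every maximal solution is global and stays in a compact subset of $\mathcal D_N$. It approaches its $\omega$-limit set, which is nonempty, compact and connected, and consists of critical points of $\mathcal E_N$ at the limiting energy level.*

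[RSW] exclude collisions in finite time and in infinite time by two compactness arguments. We use one barrier function. Its choice of cluster is reminiscent of Graf's partition in $N$-body scattering [G].

*Proof.* In the admissible case $g$ is Lipschitz. In the other case $G\in L^{p'}$ and $H$ is bounded and continuous, so $g$ is bounded and continuous. The local statements follow from the theorems of Picard and Peano. In both cases there is $\delta_*>0$ such that
$$|g(x)-g(y)|<\tfrac qN|x-y|^{q-1}\qquad\text{for }0<|x-y|\le\delta_*.$$

Put $\lambda=1+N^{1/(2-q)}$ and
$$\phi(t)=\min_{|J|\ge2}\lambda^{-|J|}\operatorname{diam}\{x_k(t):k\in J\}.$$
Suppose $\phi(t)\le\lambda^{-N}\delta_*$, and let $J$ be any minimizer. Let $i,j\in J$ realize its diameter $\delta$, so that $\delta\le\delta_*$. Set $e=(x_i-x_j)/\delta$ and
$$a_k=e\cdot\big(F(x_i-x_k)-F(x_j-x_k)\big).$$

- If $k\in J$, then $e\cdot x_j\le e\cdot x_k\le e\cdot x_i$, so $a_k\ge0$. Also $a_i=a_j=q\delta^{q-1}$.
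- If $k\notin J$, minimality shows that $J\cup\{k\}$ has diameter at least $\lambda\delta$. So $x_k$ is at distance at least $(\lambda-1)\delta$ from the segment $[x_i,x_j]$. The bound on $\nabla F$ gives $|a_k|\le q\delta^{q-1}/N$.

Therefore
$$\frac d{dt}|x_i-x_j|\ge\frac qN\delta^{q-1}-|g(x_i)-g(x_j)|>0.$$
This holds for every minimizer $J$, so $\phi(t+h)>\phi(t)$ for small $h>0$. Hence $\phi\ge\min\{\phi(0),\lambda^{-N}\delta_*\}$ at all times, and the particles are uniformly separated.

Since $\mathcal E_N$ is nonincreasing and $\sqrt Q$ is a norm, $Q(\rho^N-\delta_0)$ stays bounded. Inserting $|1-\widehat{\rho^N}(\xi)|\ge(1-\cos\xi\cdot x_i)/N$ into (7) and scaling gives $|x_i|^q\le CN^2Q(\rho^N-\delta_0)$. So the orbit stays in a compact subset of $\mathcal D_N$ and is global.

Now $\dot{\mathbf x}$ is uniformly continuous, and $\int_0^\infty|\dot{\mathbf x}|^2dt\le N\mathcal E_N(\mathbf x(0))$. Thus $\nabla\mathcal E_N(\mathbf x(t))\to0$. The $\omega$-limit set is a decreasing intersection of nonempty compact connected sets, and the remaining claims follow. ∎

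## 4. The mean-field estimate

Put $\alpha=(d+q)/2$, $\Lambda=(-\Delta)^{1/2}$ and
$$\mathcal N(v)=\|\nabla v\|_\infty+\|\Lambda^\alpha v\|_{d/(\alpha-1)},$$
omitting the second term if $\alpha=1$.

**Theorem 3** ([RSW, Theorem 1.8]). *Let $\rho_t$ be as in Theorem 1, with $r\ge\max\{1,q\}$, and let $\rho_t^N$ be as in Theorem 2. Then $\mathcal N(v_t)$ is bounded on $[0,T]$, and*
$$Q(\rho_t^N-\rho_t)\le\exp\Big(C_{d,q}\int_0^t\mathcal N(v_\tau)\,d\tau\Big)\,Q(\rho_0^N-\rho_0).$$

We use the Kato–Ponce inequality [Li, §5]. For Schwartz functions $f_1,f_2$, for $\alpha>1$, and for $a,b\in(2,\infty)$ with $1/a+1/b=1/2$, it states that
$$\|\Lambda^\alpha(f_1f_2)-f_1\Lambda^\alpha f_2\|_2\le C\big(\|\nabla f_1\|_\infty\|\Lambda^{\alpha-1}f_2\|_2+\|\Lambda^\alpha f_1\|_a\|f_2\|_b\big).\tag{9}$$
The proof in [RSW] also uses a Kato–Ponce inequality from [Li]. It needs in addition an iterated integration by parts and two Riesz commutator theorems, which we avoid. The modulated-energy method is due to Duerinckx and Serfaty [S]. The direct use of Kato–Ponce follows the treatment of Bessel potentials in [HRS].

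*Proof.* Let $\nu_t=\rho_t^N-\rho_t$. Its density moves with velocity $v_t$, and its atoms move with velocity $v_t+F*\nu_t$. Differentiating along trajectories gives
$$Q(\nu_t)-Q(\nu_0)=\int_0^t\Big(\mathcal C(v_\tau,\nu_\tau)-\int|F*\nu_\tau|^2\,d\rho_\tau^N\Big)d\tau,$$
where
$$\mathcal C(v,\nu)=-\frac12\iint(v(x)-v(y))\cdot F(x-y)\,d\nu\,d\nu.$$
To justify the differentiation, use the kernel $(\varepsilon^2+|z|^2)^{q/2}$ in $Q$ and let $\varepsilon\to0$. Its gradient is dominated by $|F|$, and $\iint|F(x-y)|\,d|\nu_t|\,d|\nu_t|$ is bounded on $[0,T]$ by (4) and Theorem 2.

By Grönwall's lemma it suffices to prove, for $v=v_t$, that
$$|\mathcal C(v,\nu)|\le C_{d,q}\,\mathcal N(v)\,Q(\nu).\tag{10}$$
The kernel of $\mathcal C$ is continuous and bounded by $q\|\nabla v\|_\infty|x-y|^q$. After pushing $\nu$ forward by the projection onto a large ball and mollifying, we may therefore assume $\nu\in C_c^\infty$. With $u=K*\nu$, we have $\mathcal C=\int(v\cdot\nabla u)\,\nu$, and $\nabla u$ vanishes at infinity.

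If $\alpha=1$, then $\nu=-u''/2$. So $\mathcal C=\frac14\int v'(u')^2$ and $Q=\frac14\int(u')^2$, which gives (10).

Let $\alpha>1$. Suppose first that $v$ and $\nu$ lie in $\mathcal S_0$, the space of Schwartz functions whose Fourier transforms vanish near $0$. Then $u\in\mathcal S_0$, $\nu=\kappa\Lambda^{2\alpha}u$ for a constant $\kappa>0$, and $Q=\frac\kappa2\|\Lambda^\alpha u\|_2^2$. Moreover,
$$\frac{\mathcal C}\kappa=\int\big(\Lambda^\alpha(v\cdot\nabla u)-v\cdot\nabla\Lambda^\alpha u\big)\Lambda^\alpha u-\frac12\int(\operatorname{div}v)\,|\Lambda^\alpha u|^2.$$
Apply (9) with $a=d/(\alpha-1)$, and Sobolev's inequality $\|\nabla u\|_b\le C\|\Lambda^\alpha u\|_2$. This gives (10).

It remains to reduce to $\mathcal S_0$. Take a real Schwartz function $\psi$ with $\hat\psi=1$ near $0$, and let $\psi_R=R^{-d}\psi(\cdot/R)$. If $f\in L^1$ has mean zero, then $f*\psi_R\to0$ in $L^1\cap L^\infty$ as $R\to\infty$. So $\rho_t-\mu$ is a limit of functions $f_n\in\mathcal S_0$ in $L^1\cap L^s$, for any finite $s\in(p_c,p]$.

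Let $v^n=F*f_n\in\mathcal S_0$. Then $\nabla v^n\to\nabla v$ uniformly, since $\nabla F\in L^{s'}+L^\infty$. As $\alpha>1$, it follows that $\Lambda^\alpha v^n\to\Lambda^\alpha v$ as distributions. Also $\Lambda^\alpha v^n$ is a constant times the Riesz transform of $\Lambda^{1-\alpha}f_n$. This operator is bounded from $L^{p_c}$ to $L^a$ by Hardy–Littlewood–Sobolev. Hence $\mathcal N(v^n-v)\to0$ and $\mathcal N(v)\le C\|\rho_t-\mu\|_{L^1\cap L^p}$.

We may thus assume $v\in\mathcal S_0$. Finally, replace $\nu$ by $\nu-\nu*\psi_R\in\mathcal S_0$. Both sides of (10) converge as $R\to\infty$, by (7) and because $\nabla u*\psi_R\to0$ uniformly. ∎

## 5. Critical points

**Theorem 4.** *Let $\rho,\mu\in\mathcal P_q$, with $\rho$ absolutely continuous. Put $\nu=\rho-\mu$, and suppose that $F*\nu=0$ $\rho$-a.e. Then $\rho=\mu$ in each of the following cases:*

*(i) $q\ge1$, or $d\notin\{1,3\}$;*

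*(ii) $d=3$, $q<1$, and either $\int|y|^{q+1}d\nu^+<\infty$ or $\nu$ is radial about some point.*

*In contrast, let $d=1$ and $q<1$, and let $\eta_R$ be the probability density on $(-R,R)$ proportional to $(R^2-x^2)^{-(1+q)/2}$. For $R<R'$ we have $F*(\eta_R-\eta_{R'})=0$ on $(-R,R)$, although $Q(\eta_R-\eta_{R'})>0$.*

This contains [RSW, Theorem 1.4]. The moment condition in (ii) is weaker than each of two alternatives there: $\rho,\mu\in\mathcal P_{q+1}$, and compact support of $\nu^+$.

We keep their reduction to Riesz potentials and their use of a second potential. A Gaussian test function replaces their cancellation and equilibrium-measure arguments. We also prove directly the needed cases of the two results they import, the domination principle and [APR, Theorem 1.1].

For $0<\beta<d$, let $I_\beta=\Lambda^{-\beta}$, which is convolution with a positive multiple of $|x|^{\beta-d}$.

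**Lemma 5.** *Let $0<\beta\le2$ and $\beta<d$. Let $\nu$ be a finite signed measure with $\nu^+\in L^1$. If $w=I_\beta\nu$ vanishes $\nu^+$-a.e., then $w\le0$ a.e.*

*Proof.* The argument is modelled on Kato's inequality. Fix $\delta>0$ and a smooth $\theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\delta/2]$ and to $1$ on $[\delta,\infty)$. Let a subscript $\varepsilon$ denote mollification. Put
$$f^\varepsilon=\theta(w_\varepsilon)(\nu^+)_\varepsilon\in C_c^\infty,\qquad z=w_\varepsilon-I_\beta f^\varepsilon.$$
The function $z$ is smooth and vanishes at infinity. On the bounded open set $\{z>\delta\}$ we have $w_\varepsilon>\delta$, so $\Lambda^\beta z=\nu_\varepsilon-(\nu^+)_\varepsilon\le0$ there.

This set must be empty. For $\beta=2$ this is the weak maximum principle. For $\beta<2$, the singular integral formula makes $\Lambda^\beta z$ positive at a positive global maximum.

As $\varepsilon\to0$, we have $f^\varepsilon\to\theta(w)\nu^+=0$ in $L^1$. So $z\to w$ in $L^1_{\rm loc}$, and $w\le\delta$ a.e. Let $\delta\to0$. ∎

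*Proof of Theorem 4.* Let $E=F*\nu$ and $P=\{\rho>0\}$, so that $E=0$ a.e. on $P$. Let $h$ be the density of the absolutely continuous part of $\nu$. If $h=0$ a.e. on $P$, then $\rho\le\mu$, and so $\rho=\mu$. This settles $d=q=1$, where $E$ has bounded variation and $E'=2h$ a.e.

In the other cases of (i) and (ii), write $d+q=2m+\beta$, with $m\ge1$ an integer and $0<\beta\le2$. Note that $\beta<d$. The derivatives of $F$ of orders $1,\dots,2m-1$ are homogeneous, with degrees in $(-d,0)$. Hence $E\in W^{2m-1,1}_{\rm loc}$.

Weak derivatives vanish a.e. on the zero set of a Sobolev function. For $1\le j\le m$, the identity $\Delta|x|^\gamma=\gamma(\gamma+d-2)|x|^{\gamma-2}$ shows that $\Delta^{j-1}\operatorname{div}E$ is a nonzero multiple of $I_{d+q-2j}\nu$. Therefore
$$I_{d+q-2j}\,\nu=0\quad\text{a.e. on }P\qquad(1\le j\le m).\tag{11}$$
Since $\nu^+\le\rho$, Lemma 5 gives $V:=-I_\beta\nu\ge0$. If $V=0$, then $\nu=-\Lambda^\beta V=0$ and we are done.

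*Case $m\ge2$.* Here $\beta+2<d$, and (11) gives $I_2V=-I_{\beta+2}\nu=0$ a.e. on $P$. The kernel of $I_2$ is strictly positive, so $V=0$.

*Case $m=1$, $\beta<2$.* Suppose first that $\int|y|^\beta d\nu^+<\infty$. This is automatic for $d\le2$, where $\beta\le q$. For $d=3$ it is the moment condition in (ii).

The function $k=I_\beta(e^{-|x|^2})$ has a positive, integrable, rapidly decaying Fourier transform, so $0\le k(0)-k(y)\le C\min\{1,|y|^2\}$. Since $\nu$ has zero mass,
$$\int Ve^{-|x/R|^2}dx=R^\beta\int\big(k(0)-k(y/R)\big)\,d\nu\le C\int R^\beta\min\{1,|y/R|^2\}\,d\nu^+.$$
The last integrand is at most $|y|^\beta$ and tends to $0$ as $R\to\infty$. Hence $V=0$.

Suppose instead that $d=3$, that $\nu$ is radial about $0$, and that $V\ne0$. Then $E$ is a radial field whose divergence is a negative multiple of $V$. Gauss's law gives $|E(x)|=C|x|^{-2}\int_{|y|<|x|}V$ a.e., with $C>0$. This is positive for large $|x|$. So $\rho$ has compact support, and the preceding argument gives $V=0$, a contradiction.

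*Case $m=1$, $\beta=2$.* Here $d=3$, $q=1$ and $\Delta V=\nu$. For a.e. $x\in P$:

- the integral defining $V(x)$ converges absolutely and equals $0$;
- $x$ is a density point of $\{V=0\}$;
- $\nu(B_t(x))=(h(x)+o(1))|B_t|$ and $|\nu|(B_t(x))=O(t^3)$ as $t\to0$.

By Newton's theorem, the mean of $V$ over $\partial B_t(x)$ is
$$\int_0^t\frac{\nu(B_\tau(x))}{4\pi\tau^2}\,d\tau=\Big(\frac{h(x)}6+o(1)\Big)t^2.$$
So the nonnegative functions $V_t(y)=t^{-2}V(x+ty)$ are bounded in $L^1(B_2)$, and $\int_{B_1}V_t$ tends to a positive multiple of $h(x)$.

Their Laplacians have bounded mass in $B_2$. Writing $V_t$ there as a Newtonian potential plus a harmonic function shows that $V_t$ is bounded in $L^2(B_1)$. Since $|\{V_t\ne0\}\cap B_1|\to0$, Cauchy–Schwarz gives $h(x)=0$. Thus $\rho=\mu$.

*The example.* The $\eta_R$ are classical equilibrium densities. For $|x|<1$, the substitution $y=(x+t)/(1+xt)$ gives
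$$\int_{-1}^1\frac{F(y-x)\,dy}{(1-y^2)^{(1+q)/2}}=(1-x^2)^{(q-1)/2}\int_{-1}^1\frac{F(t)\,dt}{(1-t^2)^{(1+q)/2}}=0,$$
and both integrals converge absolutely. By scaling, $F*\eta_R=0$ on $(-R,R)$ for every $R$. Finally, $Q(\eta_R-\eta_{R'})>0$ by (7). ∎

## References

- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- [APR] L. Ambrosio, A. C. Ponce, R. Rodiac, Critical weak-$L^p$ differentiability of singular integrals, *Rev. Mat. Iberoam.* 36 (2020).
- [BLR] A. L. Bertozzi, T. Laurent, J. Rosado, $L^p$ theory for the multidimensional aggregation equation, *Comm. Pure Appl. Math.* 64 (2011).
- [CCCF] L. Chizat, M. Colombo, R. Colombo, X. Fernández-Real, Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies, arXiv:2603.01977.
- [CCH] J. A. Carrillo, Y.-P. Choi, M. Hauray, The derivation of swarming models: mean-field limit and Wasserstein distances, arXiv:1304.5776.
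- [CR] A. Chodron de Courcel, M. Rosenzweig, preprint on Wasserstein gradient flows of Coulomb discrepancies (2026), as cited in [RSW].
- [D] R. L. Dobrushin, Vlasov equations, *Funct. Anal. Appl.* 13 (1979).
- [DLRR] A. Desai, J. Liu, S. Roplekar, M. Rosenzweig, A jump-modified Wasserstein gradient flow for maximum mean discrepancy with energy kernels, arXiv:2610.29007.
- [FHS] M. Fornasier, H. Huang, L. Sun, The nonlocal attraction-repulsion transport equation with power kernels, arXiv:2607.04424.
- [G] G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, *Comm. Math. Phys.* 132 (1990).
- [HRS] E. Hess-Childs, M. Rosenzweig, S. Serfaty, A sharp commutator estimate for all Riesz modulated energies, arXiv:2511.13461.
- [Li] D. Li, On Kato–Ponce and fractional Leibniz, *Rev. Mat. Iberoam.* 35 (2019), 23–100.
- [RSW] M. Rosenzweig, D. Slepčev, L. Wang, Wasserstein gradient flows of maximum mean discrepancy with energy kernels, arXiv:2608.01182. Theorem numbers refer to the August 2026 version.
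- [S] S. Serfaty, Mean field limit for Coulomb-type flows (with an appendix by M. Duerinckx and S. Serfaty), *Duke Math. J.* 169 (2020).
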